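# Sharp stability thresholds for exact states in waveguides with periodically modulated nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional nonlinear Schrödinger/Gross-Pitaevskii equation with a periodic nonlinearity coefficient that may change sign. Any positive periodic profile is an exact state for a one-parameter family of such coefficients. We find the critical parameter value that separates nonlinear stability from nonlinear instability under localized perturbations. For the dn-waves of Ding et al., the numerically observed onset of instability is confirmed analytically. The long-wave limit is shown to have three regimes. In one of them every long-period wave is unstable although the limiting soliton is stable, and we obtain the exact asymptotic growth rate. The pinned bright solitons are proved to be orbitally stable whenever the localized defect is attractive.

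## Introduction

A Kerr coefficient that varies across a waveguide acts on light as a potential whose depth depends on the intensity. The same is true of a modulated scattering length in a Bose-Einstein condensate. Such nonlinear lattices support many kinds of localized and extended states [1].

Exact states can be constructed by adjusting the medium to a chosen wave form [2,3]. In this way Ding, Chan, Chow, Nakkeeran and Malomed [4] obtained a family of periodic dn-waves, which turn into pinned solitons at infinite period. Along one branch they found numerically that the waves lose stability at squared modulus $m=0.725$, and that the instability fades as $m\to1$. For the solitons they proposed a stability condition on the basis of a pinning argument and numerical spectra.

Analytical results are available mainly for linear lattices with a uniform nonlinearity. There the sign of the Hill operator $L_+$ decides the spectral stability of nodeless states [5,6], and modulational instability occurs if zero lies inside one of its bands [7]. The latter criterion has also been applied to nonlinear lattices [8]. For a sinusoidal nonlinearity, energetic and dynamical instability of the nodeless state were seen numerically to set in together [9]. Nonlinear stability under localized perturbations is known for plane waves [10]. Bukieda and de Rijk [11] recently developed a general method that derives it for periodic waves from a positivity condition on the energy.

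In this work, we determine all lattices that hold a prescribed positive profile stably, apart from one borderline case. This step (Theorem 1) adapts the arguments of [5,6,10], and its nonlinear stability part is an instance of the principle of [11]. We then prove the numerical finding of [4] (Theorem 2), derive the law by which the instability disappears at large periods (Theorem 3), and establish the soliton stability condition over its whole range (Theorem 4). All derivations are analytical.

## The Mathematical Model

The field amplitude obeys
$$i\Psi_z+\Psi_{xx}+g(x)|\Psi|^2\Psi=0. \tag{1}$$
For a smooth profile $\psi>0$, the wave $\psi(x)e^{-i\Omega z}$ solves Eq. (1) if and only if
$$g=-\frac{\Omega\psi+\psi''}{\psi^3}. \tag{2}$$
The solutions of the inverse problem are thus labeled by $\Omega$.

The dn-waves of [4] correspond to
$$\psi=\frac{\operatorname{dn}x}{1+b\operatorname{dn}^2x},\qquad g=\frac{\alpha}{\operatorname{dn}^2x}+\beta+\gamma\operatorname{dn}^2x. \tag{3}$$
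Their period is $2K$, where $K$ and $E$ denote the complete elliptic integrals. With $\mu=1-m$,
$$\begin{aligned}\alpha&=-(1+\mu+6b\mu+\Omega),\\ \beta&=2+2b^2\mu-2b(\Omega-3-3\mu),\\ \gamma&=-6b-b^2(1+\mu+\Omega).\end{aligned} \tag{4}$$
The amplitude factor has been absorbed into $g$. We take $b>-1$, because a shift of $x$ by $K$ maps the other nonsingular range, $b<-1/\mu$, onto $-1<b<0$. At $m=1$ the wave becomes the soliton
$$\psi_1=\frac{\operatorname{sech}x}{1+b\operatorname{sech}^2x}, \tag{5}$$
with $\alpha=-1-\Omega$. Its coefficient $g$ is bounded only for $\Omega=-1$, in which case $\beta=2+8b$ and $\gamma=-6b$.

## Stability Analysis

Let $\psi$ be any smooth positive periodic function, or the soliton (5). We put $\Psi=(\psi+u)e^{-i\Omega z}$ with $u=R+iI$. By Eq. (2), the linearized system is
$$R_z=L_-I,\qquad I_z=-L_+R, \tag{6}$$
where
$$L_-=B^*B,\quad B=\partial_x-\frac{\psi'}{\psi},\qquad L_+=H+2\Omega,\quad H=-\partial_x^2+\frac{3\psi''}{\psi}.$$
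The operators $B$ and $H$ depend on the profile only, so changing the lattice merely shifts $L_+$ by a constant.

Let $Q(f)=\langle L_+f,f\rangle$, and write $\|\cdot\|$ for the $L^2$ norm. We define $\Lambda\ge0$ by
$$\Lambda^2=\max\left\{0,\ \sup_{U}\frac{-Q(U'/\psi)}{\int U^2\psi^{-2}\,dx}\right\}, \tag{7}$$
where $U$ runs over nonzero smooth real functions of compact support. A state is called *nonlinearly unstable* if there is $\varepsilon_0>0$ such that $\|\,|\Psi|^2-\psi^2\|$ reaches $\varepsilon_0$ for some initial perturbations that are arbitrarily small in $H^1(\mathbb R)$.

**Lemma.** *The largest real part of the spectrum of Eq. (6) is $\Lambda$. It vanishes if and only if $Q(f)\ge0$ for all test functions with $\int f\psi\,dx=0$. If $\Lambda>0$ and $g$ is bounded, the state is nonlinearly unstable.*

*Proof.* The second statement follows from Eq. (7) with $U'=f\psi$.

The function $\xi=BI$ obeys $\xi_{zz}=-M\xi$, where $M=BL_+B^*$ is self-adjoint and of fourth order. Setting $U=\psi\xi$ in Eq. (7) shows that $-\Lambda^2=\min\{0,\inf\operatorname{spec}M\}$. For data of unit $H^1$ norm, the spectral theorem gives
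$$\|\xi\|+\|\xi_z\|_{H^{-2}}\le C(1+z)e^{\Lambda z}.$$
Integrating $R_z=B^*\xi$ bounds $R$ in $H^{-1}$, and the elliptic equation $BL_+R=-\xi_z$ then bounds it in $H^1$. Likewise, $I_z=-L_+R$ and $BI=\xi$ bound $I$ in $H^1$. Hence solutions of Eq. (6) grow no faster than $C(1+z)^3e^{\Lambda z}$, and no spectrum lies to the right of $\Lambda$. The spectrum is symmetric under $\lambda\to-\lambda$, so it is purely imaginary if $\Lambda=0$.

If $\Lambda>0$, take real unit vectors $\xi_n$ in the spectral subspace of $M$ for $[-\Lambda^2,-\Lambda^2+1/n]$, and set
$$R_n=B^*\xi_n,\qquad I_n=-L_+R_n/\Lambda,\qquad e_n=R_n+iI_n.$$
The $e_n$ are bounded in $H^1$, and $L_-I_n-\Lambda R_n\to0$ in $H^1$. They do not tend to zero, because $Q(R_n)\to-\Lambda^2$. Thus $\Lambda$ belongs to the spectrum.

Now let $g$ be bounded. Then $-Q(f)\le C\|\psi f\|^2$, since either $\psi$ is bounded below or $\Omega=-1$. Hence $\|\psi R_n\|\ge c>0$ for large $n$. We follow the scheme of [12]. Fix a small $\theta$, and for $\delta\ll\theta$ define $Z$ by $\delta e^{\Lambda Z}=\theta$. Choose $n$ so large that the linear evolution of $e_n$ stays within $\delta$ of $e^{\Lambda z}e_n$ on $[0,Z]$.

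The nonlinear terms are $O(\|u\|_{H^1}^2)$ in $H^1$, and the linear propagator is $O(e^{3\Lambda z/2})$. For $u(\cdot,0)=\delta e_n$, Duhamel's formula and a continuity argument therefore give
$$\|u-\delta e^{\Lambda z}e_n\|_{H^1}\le C(\delta e^{\Lambda z})^2,\qquad 0\le z\le Z.$$
At $z=Z$ we get $\|\,|\Psi|^2-\psi^2\|\ge2c\theta-C\theta^2$, which is positive and independent of $\delta$. ∎

**Theorem 1.** *Let $\psi$ be smooth, positive and periodic, and let $\Omega_c=-\frac12\inf\operatorname{spec}H$. In the lattice (2), the wave is spectrally stable if and only if $\Omega\ge\Omega_c$. For $\Omega<\Omega_c$ it is nonlinearly unstable. For $\Omega>\Omega_c$, every sufficiently small $H^1$ perturbation yields a global solution $\Psi=\psi(1+r)e^{i\varphi-i\Omega z}$ with*
$$\sup_z\big(\|r\|_{H^1}+\|\varphi_x\|\big)\le C\|u(\cdot,0)\|_{H^1}. \tag{8}$$
*With integrals taken over one period, the threshold satisfies*
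$$3\,\frac{\int\psi^4\psi'^2dx}{\int\psi^6dx}\le\Omega_c\le3\max\Big(\frac{\psi'}{\psi}\Big)^2. \tag{9}$$

*Proof.* If $\Omega\ge\Omega_c$, then $Q\ge0$ and $\Lambda=0$. Otherwise $Q(f)<0$ for some test function $f$. Subtracting from $f$ its translate by many periods gives a function orthogonal to $\psi$ on which $Q$ equals $2Q(f)$. The Lemma then applies.

Let $\Omega>\Omega_c$. The equation for $u$ is locally well posed in the algebra $H^1(\mathbb R)$. As in [13], we factor out the profile by setting $w=1+u/\psi$, so that
$$i\psi^2w_z+(\psi^2w_x)_x+g\psi^4(|w|^2-1)w=0.$$
This equation conserves
$$\mathcal E=\int\Big[\psi^2|w_x|^2-\tfrac12g\psi^4(|w|^2-1)^2\Big]dx.$$
As long as $w=(1+r)e^{i\varphi}$ with $|r|\le\frac12$,
$$\mathcal E=Q(\psi r)+\int\Big[\psi^2(1+r)^2\varphi_x^2-g\psi^4\big(2r^3+\tfrac12r^4\big)\Big]dx.$$
Here $Q(\psi r)\ge c\|r\|_{H^1}^2$, and the terms containing $g$ are $O(\|r\|_{H^1}^3)$ for small $r$. A continuity argument gives Eq. (8). Since $u$ then stays bounded, $\|u\|$ grows at most exponentially, and the solution is global.

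Finally, direct differentiation gives $H\psi^3=-6(\psi'/\psi)^2\psi^3$. The bottom of the spectrum of $H$ is its lowest periodic eigenvalue. It lies below the Rayleigh quotient of $\psi^3$ and above $\min(H\psi^3/\psi^3)$, which proves Eq. (9). ∎

For a nonconstant profile, Eq. (9) shows that stability requires $\Omega>0$. The unstable example of [4] with $\Omega=-0.8523$ violates this condition. Over a period,
$$\int g\,dx=-\Omega\int\psi^{-2}dx-3\int\psi'^2\psi^{-4}dx,$$
so every lattice that holds such a wave stably is defocusing on average.

The focusing fraction of the period, called the duty cycle in [4], can nevertheless be arbitrarily close to 100%. Take $\psi=1+T^2f(x/T)$, where $f$ has period 1 and $f''=-1$ on most of that period. Then $\Omega_c=O(T^2)$ by Eq. (9). For small $T$, the choice $\Omega=\frac12$ is stable and gives $g>0$ wherever $f''=-1$.

A large period does not by itself cause instability. For $b=0$, $H=-\partial_x^2+6m\operatorname{sn}^2x-3m$ is a Lamé operator, whose known lowest band edge gives
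$$\Omega_c=\sqrt{1-m+m^2}-1+\frac m2<\frac12. \tag{10}$$
The waves with $b=0$ and $\Omega=\frac12$ are therefore stable at every period, although their lattice has focusing regions for $m>\frac12$.

We now turn to the branch computed in [4], for which $b=-0.6$ and $\beta=-1$. By Eq. (4), it has $\Omega=0.5+2.4\mu$.

**Theorem 2.** *On this branch, the dn-wave is nonlinearly stable for all $0\le m\le0.72$ and nonlinearly unstable for all $0.73\le m<1$.*

*Proof.* The variable $y=(1-0.6\operatorname{dn}^2x)^{-1}$ ranges over $[5/(5-3\mu),\,2.5]$ and satisfies
$$y'^2=\tfrac4{15}\,y(y-1)(5-2y)\big[(5-3\mu)y-5\big].$$
The potential of $L_+$ is
$$V=-26+46y-16y^2+\mu(7.8-20.4y+9.6y^2).$$
For $F=y^2-1.35y+c_0$ we obtain
$$L_+F=4.5-6.5y+0.2y^2+0.4y^3+\mu(-5.13y+8y^2-1.04y^3)+c_0V. \tag{11}$$
All decimals in this proof are exact. For $c_0=0.24$ or $0.25$, the total coefficient of $\mu$ in Eq. (11) is positive at $y=1.1$ and increasing on $[1.1,2.5]$. On that interval, $L_+F$ thus increases with $\mu$.

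For $\mu\ge0.28$ we have $y>1.2$, and we take $c_0=0.25$. Then $F>0$ and
$$L_+F\ge-1.454+2.1356y-0.888y^2+0.1088y^3.$$
This cubic is concave on $[1.2,2.5]$ and exceeds $0.018$ at both ends. Hence $L_+\ge\min(L_+F/F)>0$.

For $0\le\mu\le0.27$ we take $c_0=0.24$. Wherever $F>0$ we have $y>1.1$. There, with $\tau=y-1.6\le0.9$,
$$L_+F\le-0.009824+0.003092\tau-(0.28576-0.1192\tau)\tau^2<0.$$
The form $Q$, taken over one period, is therefore negative on $\max(F,0)$. Both assertions now follow from Theorem 1. ∎

The numerical threshold $0.725$ of [4] lies between the two proved bounds.

## The Long-Wave Limit

Let $H_1$ be the operator $H$ for the soliton (5). Its essential spectrum is $[3,\infty)$. We introduce two thresholds, which depend only on $b$:
$$\Omega_\infty=-\tfrac12\inf_{\|f\|=1}\langle H_1f,f\rangle,\qquad \Omega_s=-\tfrac12\inf_{\|f\|=1,\ f\perp\psi_1}\langle H_1f,f\rangle. \tag{12}$$
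By the Lemma, the soliton is spectrally stable exactly when $\Omega\ge\Omega_s$.

Since $\langle H_1\psi_1,\psi_1\rangle<0$, the operator $H_1$ has a simple ground state. It is positive and so is not orthogonal to $\psi_1$. It follows that $\Omega_s<\Omega_\infty$.

**Theorem 3.** *Fix $b>-1$, and let $m\to1$ with $\Omega\to\Omega_1$.*

*(i) If $\Omega_1>\Omega_\infty$, the dn-waves are nonlinearly stable for all sufficiently large periods.*

*(ii) If $\Omega_s<\Omega_1<\Omega_\infty$, the soliton is spectrally stable, but all dn-waves of sufficiently large period are unstable, with*
$$\Lambda\sim\sqrt{2\Gamma(1-m)}\sim4\sqrt{2\Gamma}\,e^{-K},\qquad \Gamma=-\frac1{\langle(H_1+2\Omega_1)^{-1}\psi_1,\psi_1\rangle}>0. \tag{13}$$

*(iii) If $\Omega_1<\Omega_s$, the soliton is spectrally unstable and $\liminf\Lambda>0$.*

*Proof.* Let $Q_1$ be the form of $H_1+2\Omega_1$. Part (iii), which is of the type familiar from [14], follows by inserting one fixed $U$ in Eq. (7) and letting $m\to1$.

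For the other parts we need to pass from the line to a single cell. Suppose that, for some $\kappa\ge0$ and $c>0$,
$$Q_1(f)+\kappa\langle f,\psi_1\rangle^2\ge2c\|f\|^2\quad\text{on }H^1(\mathbb R).$$
We claim that, for $m$ near 1 and all $f\in H^1(-K,K)$,
$$\int_{-K}^K\Big[f'^2+\Big(\frac{3\psi''}{\psi}+2\Omega\Big)f^2\Big]dx+\kappa\Big(\int_{-K}^Kf\psi\,dx\Big)^2\ge c\int_{-K}^Kf^2dx. \tag{14}$$

The difference $\operatorname{dn}x-\operatorname{sech}x$ tends to zero uniformly on the cell, by monotonicity on $[0,K]$. It also tends to zero in $L^2(-K,K)$, because $\int_{-K}^K\operatorname{dn}^2x\,dx=2E\to2$. Hence the potentials converge uniformly on the cell, and the profiles converge in $L^2$.

Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|x|\le K/4$ and $\chi_1=0$ for $|x|\ge K/2$. Splitting $f$ into $\chi_1f$ and $\chi_2f$ changes the form by $O(K^{-2})\|f\|^2$. The hypothesis applies to $\chi_1f$, and $\int f\psi\,dx=\langle\chi_1f,\psi_1\rangle+o(1)\|f\|$. On the support of $\chi_2$ the potential tends to $3+2\Omega_1$, which is at least $2c$ by the hypothesis. This proves Eq. (14). Taking $\kappa=0$ and summing over cells gives (i).

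In case (ii), $Q_1$ is coercive on $\psi_1^\perp$ but takes negative values. Its minimum subject to $\langle f,\psi_1\rangle=1$ is therefore attained and negative; call it $-\Gamma$. The minimizer solves $(H_1+2\Omega_1)f=-\Gamma\psi_1$. Any kernel element of this operator would be orthogonal to $\psi_1$, which coercivity excludes. Thus $\Gamma$ is given by Eq. (13).

The form $Q_1+\kappa\langle\cdot,\psi_1\rangle^2$ is nonnegative for $\kappa=\Gamma$ and coercive for large $\kappa$. By convexity, it is coercive for $\kappa=(1+\theta)\Gamma$ with any $\theta\in(0,1)$.

To bound $\Lambda$ from above, put $f=U'/\psi$, $x_j=(2j+1)K$ and $U_j=U(x_j)$. Summing Eq. (14) over cells yields
$$Q(f)\ge c\|f\|^2-\kappa\sum_j(U_j-U_{j-1})^2\ge c\|f\|^2-4\kappa\sum_jU_j^2. \tag{15}$$
The profile is comparable to $\operatorname{dn}x$, uniformly in $m$, and $\operatorname{dn}x$ increases with $|x-x_j|$ for $|x-x_j|\le K$. On that interval the Cauchy-Schwarz inequality gives
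$$|U-U_j|^2\le CK\psi^2\int_{x_j-K}^{x_j+K}f^2dx.$$
Using $U^2\ge(1-\theta)U_j^2-\theta^{-1}(U-U_j)^2$, we find
$$\int\frac{U^2}{\psi^2}dx\ge(1-\theta)J\sum_jU_j^2-\frac{CK^2}{\theta}\|f\|^2, \tag{16}$$
where
$$J=\int_0^{2K}\frac{dx}{\psi^2}=\frac{2E}{1-m}+4bK+2b^2E\sim\frac2{1-m}.$$
Multiply Eq. (16) by $4\kappa/[(1-\theta)J]$ and add it to Eq. (15). Because $K^2/J\to0$, the resulting right-hand side is nonnegative for $m$ near 1. Hence
$$\Lambda^2\le\frac{4(1+\theta)\Gamma}{(1-\theta)J}.$$

For the lower bound, choose a test function $f_0$ with $\langle f_0,\psi_1\rangle=1$ and $Q_1(f_0)<-(1-\theta)\Gamma$. Rescale it by a factor $1+o(1)$ so that $\langle f_0,\psi\rangle=1$. Let
$$f=\sum_{j=0}^N(-1)^jf_0(x-2jK),$$
with the first and last terms halved. Then $U=\int_{-\infty}^xf\psi\,dx$ has compact support and equals $\pm\frac12$ between the bumps. Consequently,
$$\int U^2\psi^{-2}dx\le N(J/4+C),\qquad -Q(f)\ge(N-1)(1-\theta)\Gamma,$$
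with $C$ independent of $m$ and $N$. Letting $N\to\infty$ gives $\Lambda^2\ge4(1-\theta)\Gamma/(J+4C)$.

Since $\theta$ is arbitrary, $\Lambda^2\sim4\Gamma/J$. Together with $1-m\sim16e^{-2K}$, this is Eq. (13). ∎

The branch of Theorem 2 has $\Omega_1=\frac12$. The last step of that proof, taken at $\mu=0$, shows that $\Omega_\infty>\frac12$. Theorem 4 below gives $\Omega_s<-1$. The branch is thus in regime (ii). Stability does not return at any finite period, and the growth rate vanishes as $\sqrt{1-m}$.

## The Pinned Solitons

For $\alpha=0$, the condition $\gamma>0$ was proposed in [4] because the defect then attracts the soliton. That argument concerns displacements of the soliton. Stability also requires control of even perturbations, that is, the Vakhitov-Kolokolov condition [15]. We verify it for the whole family, including the defocusing backgrounds $\beta<0$ and the sharply peaked limit $b\to-1$.

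**Theorem 4.** *The quantity $\Omega_s+1$ has the same sign as $b$. Hence the soliton (5) is spectrally stable whenever $-1<b\le0$ and $\alpha\le0$, and spectrally unstable whenever $b>0$ and $\alpha\ge0$. For $\alpha=0$, it is orbitally stable in $H^1$ if $\gamma>0$ and nonlinearly unstable if $\gamma<0$.*

*Proof.* Set $\Omega=-1$ and write $\psi=\psi_1$. We use
$$t=\tanh x,\qquad s=\operatorname{sech}^2x,\qquad \Delta=1+bs,\qquad \epsilon=1+b.$$
Then $\psi^2=s/\Delta^2$, $g=2+8b-6bs$, $s'=-2ts$, $\Delta'=2t(1-\Delta)$ and $bt^2=\epsilon-\Delta$.

The odd function $v=t\psi$ satisfies
$$L_+v=-16\,b\,v^3. \tag{17}$$
If $b>0$, then $Q(v)<0$ and $v\perp\psi$, so $\Omega_s>-1$.

From now on let $-1<b\le0$, so that $\epsilon\le\Delta\le1$. The form $Q$ splits into odd and even parts. For an odd test function $f$, Eq. (17) gives
$$Q(f)=\int\Big\{v^2\big[(f/v)'\big]^2-16\,b\,v^2f^2\Big\}dx\ge0. \tag{18}$$

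For an even test function $f\perp\psi$, define
$$\eta=\psi^{-2}\int_0^xf\psi\,dx,\qquad \zeta=\psi\eta'.$$
The function $\eta$ is odd and compactly supported, and $f=\psi\eta'+2\psi'\eta$. For uniform media this substitution corresponds to the factorization of [16]. Integrating by parts and using $L_+\psi'=g'\psi^3$, we get
$$Q(f)=\int\Big\{\zeta'^2+\big[3\psi(1/\psi)''-2\big]\zeta^2+q\eta^2\Big\}dx, \tag{19}$$
where
$$3\psi(1/\psi)''-2=1-\frac{6bs^2}{\Delta},\qquad q=-2\psi^2(g'\psi^2)'=\frac{24s^3(4\epsilon-3\Delta-\Delta^2)}{\Delta^5}.$$

The coefficient $q$ changes sign when $b<0$. We absorb its negative part by completing a square twice. First, $\phi=\sqrt{s\Delta}$ obeys
$$1-\frac{6bs^2}{\Delta}-\frac{\phi''}{\phi}=\frac{s\,[(6-3\epsilon)\Delta-\epsilon]}{\Delta^2}.$$
The terms of Eq. (19) containing $\zeta$ therefore equal
$$\int\Big\{\phi^2\big[(\zeta/\phi)'\big]^2+p\,\eta'^2\Big\}dx,\qquad p=\frac{s^2[(6-3\epsilon)\Delta-\epsilon]}{\Delta^4}>0.$$

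Second, take $h=t\Delta$, for which $h'=s(3\Delta-2\epsilon)$. Differentiation gives
$$-(ph')'+qh=\frac{2ts^3}{\Delta^5}\,S,$$
where
$$\begin{aligned}S&=(6-9\epsilon)\Delta^3-18\epsilon\Delta^2+(3\epsilon+16\epsilon^2)\Delta+8\epsilon^2\\&=6\Delta(\Delta-2\epsilon)^2+\epsilon(1-\Delta)(9\Delta^2+3\Delta+8\epsilon)>0.\end{aligned}$$
The ratio $\eta/h$ is smooth, because $\eta$ is odd and $h$ vanishes only at $x=0$, where its zero is simple. We arrive at
$$Q(f)=\int\Big\{\phi^2\big[(\zeta/\phi)'\big]^2+ph^2\big[(\eta/h)'\big]^2+\frac{2s^3S}{\Delta^6}\,\eta^2\Big\}dx. \tag{20}$$

Equations (18) and (20) show that $Q\ge0$ on $\psi^\perp$. For $b=0$ we have $Q(v)=0$, so $\Omega_s=-1$.

For $b<0$, the last terms in Eqs. (18) and (20) remain lower bounds for $f\in H^1$, by density and Fatou's lemma. Hence $Q(f)>0$ for every nonzero $f\perp\psi$. The essential spectrum of $L_+$ starts at 1, so the infimum of $Q$ on the unit sphere of $\psi^\perp$ is either attained or equal to 1. It is therefore positive, and $\Omega_s<-1$.

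The spectral statements follow from $\alpha=-1-\Omega$. For $\alpha=0$ and $\gamma=-6b>0$, both $L_+$ and $L_-=B^*B$ are coercive on $\psi^\perp$. By the energy-mass method [17,18], this coercivity implies that solutions starting close to $\psi$ in $H^1$ stay close to the orbit $\{e^{i\vartheta}\psi\}$ for all $z$. For $\gamma<0$, nonlinear instability follows from the Lemma. ∎

## Conclusion

We have shown that the lattices supporting a given positive periodic profile are divided into stable and unstable ones by a single number, obtained from the lowest eigenvalue of a Hill operator built from that profile. For the dn-waves, this confirms the threshold computed in [4] and shows that other branches stay stable at every period. The gap between the soliton threshold $\Omega_s$ and the long-wave threshold $\Omega_\infty$ explains why a stable soliton can be the limit of unstable waves, and Eq. (13) gives the rate at which their instability disappears. The condition $\gamma>0$ for pinned solitons has been proved over its whole range, and spectral stability extends to nonlinearities that grow defocusing toward the periphery.

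We have not decided nonlinear stability exactly at $\Omega=\Omega_c$, nor located the transition inside $0.72<m<0.73$. For solitons with unbounded $g$, our results concern the linearized problem only. It would also be of interest to extend the analysis to the two-component system of [4].
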